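\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\slch}{\operatorname{/\!\!\!ch}}
\newcommand{\Tslch}{\operatorname{T/\!\!\!ch}}
\newcommand{\bb}{{}^{\mathrm b}\!}
\newcommand{\bTr}{\bb\Tr}
\newcommand{\bStr}{\bb\Str}
\newcommand{\bCh}{\bb\Ch}
\newcommand{\bch}{\bb\ch}
\newcommand{\btch}{\bb\,\widetilde{\ch}{}}
\newcommand{\bslch}{\bb\slch}
\newcommand{\bTslch}{\bb\Tslch}

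\begin{document}

\title[Connes--Chern character and finite propagation speed]
{The Connes--Chern character of a manifold with boundary
and finite propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Manifolds with boundary, b-trace, Connes--Chern character,
relative cyclic cohomology, eta cochains, finite propagation speed}

\begin{abstract}
Lesch, Moscovici and Pflaum represented the Connes--Chern character of a
Dirac operator on a manifold with boundary by a family of relative cyclic
cocycles, which tends to the $\hat A$-currents at small time and, for an
invertible boundary operator, to a cocycle built from eta cochains at large
time. We give a short proof of their theorem. All the analysis on the
cylindrical end comes from one locality estimate, which follows from finite
propagation speed and Weyl's eigenvalue bound. The same estimate yields
Getzler's cocycle and transgression formul\ae. We need neither
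b-pseudodifferential operators, nor resolvent estimates, nor asymptotic
expansions of b-traces.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a compact manifold $M$ of dimension $m$ with non-empty boundary, and
a Dirac operator $D$ for an exact b-metric on $M$, with boundary operator
$D_\pl$. It has a class $[D]\in K_m(M,\pl M)$ \cite{BDT}, whose Connes--Chern
character \cite{Con} lies in the periodic cyclic cohomology of the pair
$(C^\infty(M),C^\infty(\pl M))$. Since the interior of $M$ has a cylindrical
end, the heat operator of $D$ is not of trace class. Getzler \cite{Get} used
Melrose's b-trace \cite{Mel} to define an analogue $\bCh^\bullet$ of the JLO
cocycle $\Ch^\bullet$ \cite{JLO} in this situation. Lesch, Moscovici and
Pflaum \cite{LMP} retracted it to a finitely supported relative cocycle,
identified its class, and computed its limits under scaling. The aim of this
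paper is to give a simpler proof of that result.

The result reads as follows. For $t>0$ and $n\ge m$ with $n\equiv m\pmod 2$,
put
\begin{equation}\label{eq:def}
\begin{split}
\bch^n_t(D)&=\sum_{j\ge0}\bCh^{n-2j}(tD)+B\,\bTslch^{n+1}_t(D),\\
\ch^{k}_t(D_\pl)&=\sum_{j\ge0}\Ch^{k-2j}(tD_\pl)+B\Tslch^{k+1}_t(D_\pl),
\qquad k=n\pm1,\\
\btch^n_t(D)&=\bch^n_t(D)+\Tslch^n_t(D_\pl)\circ\iota^* .
\end{split}
\end{equation}
Here $\iota:\pl M\to M$ is the inclusion, and the transgressed cochains
$\Tslch$ are recalled in Section~\ref{ss:cochains}. Then the two pairs
\begin{equation}\label{eq:pairs}
\mathbf c^n_t=\bigl(\bch^n_t(D),\ch^{n+1}_t(D_\pl)\bigr),\qquad
\widetilde{\mathbf c}^{\,n}_t=\bigl(\btch^n_t(D),\ch^{n-1}_t(D_\pl)\bigr)
\end{equation}
are cohomologous relative cocycles. They represent the Connes--Chern character
of $[D]$, and as $t\to0$ they converge to the pair of local index currents of
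$D$ and $D_\pl$ (Theorem~\ref{t:main}). If $D_\pl$ is invertible they also
converge as $t\to\infty$, to cocycles made of eta cochains and a contribution
from $\ker D$ (Theorem~\ref{t:large}).

The analytic problem is to control the b-trace of a product
$A_0e^{-s_0D^2}\cdots A_ke^{-s_kD^2}$ uniformly in the $s_j$. In
\cite[Chap.~3 and \S4.1]{LMP} this is done with resolvent estimates,
comparison theorems, weighted Schatten norms on the cylinder, a commutator
formula for the b-trace, and full asymptotic expansions. We replace all of
these by Proposition~\ref{p:local}. It says that the trace of such a product
over a piece of unit length depends, up to a small error, only on the geometry
nearby. We apply it in three ways.
\begin{enumerate}
\item[(i)] We compare the end with the full cylinder, where the supertrace
densities in one and in two points vanish identically. The b-supertraces in
question are then absolutely convergent sums, and their cyclic symmetry is
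Fubini's theorem.
\item[(ii)] We compare each piece with a part of one fixed closed manifold.
The Banach--Steinhaus theorem makes the known small time limit on that
manifold uniform enough for dominated convergence.
\item[(iii)] Since the proposition allows arbitrary Schwartz functions of $D$,
it applies to the heat operator with the zero modes removed. This gives the
decay at large time.
\end{enumerate}

Several ingredients are taken from earlier work. Theorem~\ref{t:getzler}, the
use of an odd parameter in its proof, and the vanishing of supertraces in the
presence of an extra Clifford generator come from \cite{Get}; the underlying
algebra is that of \cite{JLO,GS}. The retraction and the counting of kernel
projections at large time are due to Connes and Moscovici \cite{CM93}, and
their relative form to \cite{LMP}. Localization by finite propagation speed
goes back to \cite{Che,CGT}; see \cite{Bun} for its use in relative index
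theory. Relative $K$-cycles are realized on the double in \cite{DW}. Moriyoshi
and Piazza \cite{MP} treat the b-trace directly on kernels which are
translation invariant at infinity. Xie \cite{Xie} estimates the odd b-JLO
cochain, but relies on \cite{LMP} for the comparison estimates and the small
time limit. We know of no proof of the theorem other than the original one.
What is new here is its reduction to Proposition~\ref{p:local} by means of
(i)--(iii).

Section~\ref{s:prelim} fixes the notation and lists the classical results that
we quote. No result of \cite{LMP} or \cite{Get} is used.
Section~\ref{s:est} proves the locality estimate, and Section~\ref{s:JLO}
applies it to the b-JLO cochain. The two theorems are stated and proved in
Section~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

We keep the conventions of \cite{LMP}. All commutators are graded.

\subsection{The geometric setup}\label{ss:setup}
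Write $Z=\pl M$ and $X=M\setminus Z$. The b-metric makes $X$ a complete
manifold with end $(-\infty,0]\times Z$, on which the metric is $dx^2+g_\pl$
and $e^x$ is a boundary defining function.

Let $W$ be a Clifford module of degree $q\ge0$, with $q\equiv m\pmod2$. Thus
$W$ has a grading $\alpha$ and odd unitary endomorphisms $E_1,\dots,E_q$ of
square $-1$, which anticommute with each other and with the Clifford
multiplication $c$. Let $D$ be the Dirac operator of a Clifford connection or
superconnection, all data being of product form on the end. Then $D$ is odd
and essentially self-adjoint, it anticommutes with the $E_j$, and
$[D,a]=c(da)$. On the end,
\begin{equation}\label{eq:product}
D=\Gamma\pl_x+D_\pl,\qquad \Gamma=c(dx),\qquad \Gamma^2=-1,\qquad
\Gamma D_\pl=-D_\pl\Gamma .
\end{equation}
On operators supercommuting with the $E_j$ we use
\[
\Str_q(T)=(4\pi)^{-q/2}\Tr(\alpha E_1\cdots E_qT).
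\]
This functional vanishes on $[S,T]$ if $S$ is bounded and $T$ is of trace
class. The bundle $W|_Z$ has degree $q+1$, with $E_{q+1}=-\Gamma$. An ungraded
operator $D$ is included by passing to
$\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$ with
$E_1=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which
changes the cochains below only by constant factors.

We compare $X$ with two other manifolds. The first is the cylinder
$X'=\R\times Z$, with the operator $D'$ given by \eqref{eq:product}. Put
$\rho=-x$ on $X'$ and on the end of $X$, and $\rho=0$ on the rest of $X$. The
second is the closed manifold $N$ obtained by doubling
$\{\rho\le7\}\subset X$. On the second half of $N$ we replace
$(c,\alpha,E_j,D)$ by $(-c,-\alpha,-E_j,-D)$, and we glue the bundles by
$\Gamma$. By \eqref{eq:product} this defines a Dirac operator $D_N$ of degree
$q$. It comes from a Clifford connection if $D$ does.

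The \emph{slabs} of $X$ and $X'$ are the sets $U_\ell=\{|\rho-\ell|<1\}$,
$\ell\in\mathbb Z$. A closed manifold counts as a single slab. Every slab of
$X$ or $X'$, together with its $2$-neighbourhood and the operator on it, can
be identified with a part of $N$: either it lies in $N$ already, or we
translate it to $U_3$.

Fix $0\le\varphi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$.
Put $\varphi_\ell=\varphi(\rho-\ell)$ and
$\chi_L=\varphi_0+\dots+\varphi_L$. The $\varphi_\ell$ with $\ell\ge0$ form a
smooth partition of unity on $X$.

\subsection{The relative complex}\label{ss:relative}
We use continuous normalized cochains, with the Hochschild coboundary $b$ and
\[
B\phi(a_0,\dots,a_k)=\sum_{j=0}^k(-1)^{jk}
\phi(1,a_j,\dots,a_k,a_0,\dots,a_{j-1}).
\]
A relative $k$-cochain is a pair $(\phi,\psi)$ of a $k$-cochain on
$C^\infty(M)$ and a $(k+1)$-cochain on $C^\infty(Z)$. Components of negative
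degree are zero. The operators
\[
\tilde b(\phi,\psi)=(b\phi-\psi\circ\iota^*,-b\psi),\qquad
\tilde B(\phi,\psi)=(B\phi,-B\psi)
\]
anticommute and have square zero. This mixed complex defines the groups
$HC^\bullet$ and $HP^\bullet$ of the pair $(C^\infty(M),C^\infty(Z))$.

The group $HP^\bullet$ is isomorphic to the periodic cyclic cohomology of the
ideal of functions flat along $Z$, and to the even or odd de Rham homology of
$(M,\pl M)$ \cite{Con,BP}. Since the topological Chern character is a rational
isomorphism, a class in $HP^\bullet$ is determined by its pairing with
$K^\bullet(M,\pl M)$. By Connes' index formula \cite{Con}, the Connes--Chern
character of $[D]$ is therefore \emph{the unique class whose pairing with
$K$-theory is the index map of $[D]$}. As in \cite{LMP}, a normalizing factor
depending only on $q$ is understood here and in (C) below.

\subsection{The cochains}\label{ss:cochains}
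If $\Tr(1_{\{\rho\le L\}}T)=c_0+c_1L+o(1)$ as $L\to\infty$, the
\emph{b-trace} of $T$ is $\bTr T=c_0$. Replacing $\Tr$ by $\bTr$ in $\Str_q$
defines $\bStr_q$. Let $\Delta_k$ be the standard simplex, of volume $1/k!$,
and set
\[
\langle A_0,\dots,A_k\rangle_t=\int_{\Delta_k}
\bStr_q\bigl(A_0e^{-\sigma_0t^2D^2}\cdots A_ke^{-\sigma_kt^2D^2}\bigr)\,d\sigma .
\]
For $a_j\in C^\infty(M)$ define
\begin{align*}
\bCh^k(tD)(a_0,\dots,a_k)&=\langle a_0,[tD,a_1],\dots,[tD,a_k]\rangle_t,\\
\bslch^k(tD,D)(a_0,\dots,a_k)&=\sum_{j=0}^k(-1)^j
\langle a_0,[tD,a_1],\dots,[tD,a_j],D,\dots,[tD,a_k]\rangle_t,
\end{align*}
and $\bTslch^k_t(D)=\int_0^t\bslch^k(sD,D)\,ds$. Their existence is part of
Proposition~\ref{p:short}. On $N$ and $Z$ the same formul\ae, with $\Str_q$
and $\Str_{q+1}$ respectively, define $\Ch^k$, $\slch^k$ and $\Tslch^k_t$.
The second line of \eqref{eq:def} then defines $\ch^k_t$.

\subsection{Classical results}\label{ss:quoted}
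Besides the description of $HP^\bullet$ above, we quote the following.

\smallskip\noindent
(A) \emph{Finite propagation speed} \cite{Che}. For a Dirac operator on a
complete manifold, $e^{i\xi D}v$ is supported within distance $|\xi|$ of the
support of $v$. For $|\xi|<r$ it depends only on the restriction of $D$ to the
$r$-neighbourhood of that support. We also use \emph{Weyl's bound}: on a
closed $d$-manifold, $D$ has $O((1+\Lambda)^d)$ eigenvalues in
$[-\Lambda,\Lambda]$.

\smallskip\noindent
(B) \emph{The local formula on a closed manifold} (\cite[\S3]{CM90},
\cite[Thm.~4.1]{BF}; see also \cite{Rod} for Clifford modules and \cite{Wan}
for odd dimensions). Let $D_Y$ be the Dirac operator of a Clifford connection
over a closed manifold $Y$, of degree congruent to $\dim Y$ modulo $2$. For
$a_j\in C^\infty(Y)$,
\[
\lim_{t\to0}\Ch^k(tD_Y)(a_0,\dots,a_k)
=\frac1{k!}\int_Y\omega_{D_Y}\wedge a_0\,da_1\wedge\dots\wedge da_k .
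\]
Here $\omega_{D_Y}$ is the local index form. Up to a universal constant in
each degree, it is the $\hat A$-form times the Chern form of the twisting
curvature. We write $\int_Y\omega_{D_Y}\wedge\bullet$ for the cochain whose
components are the right hand sides.

\smallskip\noindent
(C) \emph{The character on a closed manifold} \cite{CM93}. For any Dirac
operator $D_Y$ on a closed manifold, any $t>0$ and all large $n$ of the parity
of its degree, $\ch^n_t(D_Y)$ is a cocycle whose pairing with $K^\bullet(Y)$
is the index map of $[D_Y]$.

\smallskip\noindent
(D) \emph{Locality in $K$-homology} \cite[\S10.8]{HR}. If two Dirac operators
agree over an open set $U$, their classes have the same restriction to
$C_0(U)$.

\section{Trace Estimates}\label{s:est}

This section contains all the estimates for traces on $X$ that we need. Let
$Y$ be one of $X$, $X'$, $N$, $Z$. Denote its dimension by $d$ and, for the
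moment, its Dirac operator by $D$. A \emph{word} on $Y$ is an operator
\begin{equation}\label{eq:word}
T=A_0f_0(t_0D)\,A_1f_1(t_1D)\cdots A_kf_k(t_kD),\qquad 0<t_j\le1,
\end{equation}
where the \emph{coefficients} $A_j$ are bounded measurable bundle
endomorphisms and the $f_j$ lie in the Schwartz space $\mathcal S(\R)$. Its
\emph{scale} is $t=\max t_j$. The letters $p$ and $p_\nu$ denote continuous
seminorms on $\mathcal S(\R)$. They may change from line to line, but depend
only on $k$, $\nu$ and the geometry. Throughout, $u$ is a measurable function
with $|u|\le1$ which vanishes outside one slab.

\subsection{The locality estimate}

\begin{lemma}\label{l:trace}
The operator $uT$ is of trace class, and
$\|uT\|_1\le t^{-d}\prod_j\|A_j\|\,p(f_j)$.
\end{lemma}

\begin{proof}
Choose a Schwartz function $\eta\ge0$, $\eta\neq0$, with $\hat\eta$ supported
in $[-1,1]$, and let $g=\eta*(1+|\cdot|)^{-m-1}$. Then $\hat g$ is supported
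in $[-1,1]$, and $g(\lambda)$ lies between two positive multiples of
$(1+|\lambda|)^{-m-1}$. If $Y$ is closed, Weyl's bound gives
$\|g(tD)\|_1\le Ct^{-d}$. If $U$ is a slab of $X$ or $X'$, then
$1_Ug(tD)=1_Ug(tD_N)$ by (A) and Fourier inversion. Writing $f=g\cdot(f/g)$,
we obtain in all cases
\begin{equation}\label{eq:one}
\|1_Uf(tD)\|_1\le Ct^{-d}\sup_\lambda\,(1+|\lambda|)^{m+1}|f(\lambda)|,
\end{equation}
with $C$ independent of the slab $U$.

Now pick $h$ with $t_h=t$. For $j<h$ write
$f_j(t_jD)=\frac1{2\pi}\int\hat f_j(\xi_j)e^{i\xi_jt_jD}d\xi_j$. By (A), the
operator
\[
V_\xi=uA_0e^{i\xi_0t_0D}A_1\cdots e^{i\xi_{h-1}t_{h-1}D}A_h
\]
annihilates all sections which vanish on a certain union of at most
$C(1+\sum|\xi_j|)$ slabs. Hence $\|V_\xi f_h(tD)\|_1$ is at most
$C\prod_{j<h}(1+|\xi_j|)\prod_{j\le h}\|A_j\|$ times the right hand side of
\eqref{eq:one} for $f_h$. Integrate against $\prod_{j<h}|\hat f_j(\xi_j)|$,
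and estimate the factors with $j>h$ in operator norm.
\end{proof}

\begin{proposition}\label{p:local}
Let $T$ and $\tilde T$ be words on two of the manifolds $X$, $X'$, $N$, with
the same $f_j$ and $t_j$, and with coefficients $A_j$ and $\tilde A_j$ of norm
at most $1$. Suppose that the two Dirac operators are identified over an open
set $V$ which contains, in both manifolds, the $r$-neighbourhood of the
support of $u$, where $r\ge1$. If $|A_j-\tilde A_j|\le\delta$ on $V$ for all
$j$, then for every $\nu\ge0$
\[
|\Tr(uT)-\Tr(u\tilde T)|\le
t^{-m}\bigl(\delta+(t/r)^\nu\bigr)\prod_jp_\nu(f_j).
\]
\end{proposition}

\begin{proof}
Fix $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
$\Lambda=r/((k+1)t)\ge1/(k+1)$. Let $f^\flat$ be the function with Fourier
transform $\beta(\xi/\Lambda)\hat f(\xi)$. Then
\[
p(f^\flat)\le p_\nu(f),\qquad p(f-f^\flat)\le\Lambda^{-\nu}p_\nu(f).
\]
In both words replace the $f_j$ by the $f_j^\flat$, one at a time. By
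Lemma~\ref{l:trace} this changes the traces by at most
$t^{-m}(t/r)^\nu\prod p_\nu(f_j)$.

Each $f_j^\flat(t_jD)$ is a superposition of operators $e^{i\xi D}$ with
$|\xi|<r/(k+1)$. So by (A) the new operators $uT$ and $u\tilde T$ act on
$L^2(V)$ and involve only the data over $V$. We may therefore replace the
coefficients by $1_VA_j$ and $1_V\tilde A_j$, and regard both words as words
on the same manifold. Exchanging the coefficients one at a time changes the
trace by at most $t^{-m}\delta\prod p_\nu(f_j)$, again by
Lemma~\ref{l:trace}.
\end{proof}

\subsection{Application to the b-trace}
Call an endomorphism $A$ over $X$ \emph{admissible} if there is an
$x$-independent endomorphism $A'$ over $X'$ such that
\[
\|A\|_{\mathrm b}:=\sup_X|A|+\sup_{x\le0}e^{-x}|A-A'|<\infty .
\]
For $a\in C^\infty(M)$ both $a$ and $[D,a]$ are admissible, with norms at most
$C\|a\|_{C^2(M)}$. Their limits $A'$ are $\iota^*a$ and $[D_\pl,\iota^*a]$.
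The factor $\alpha E_1\cdots E_q$ is admissible too, so what follows applies
to supertraces.

A word $T$ on $X$ with admissible coefficients has a \emph{model} $T'$ on
$X'$, formed with $D'$ and the $A_j'$. By translation invariance there is a
number $\tau(T)$ such that $\Tr(uT')=\tau(T)\int u\,dx$ whenever $u$ depends
only on $x$. If $u$ vanishes outside $U_\ell$, $\ell\ge2$, then
Proposition~\ref{p:local} with $r=\ell/2$ and $\delta=e^{1-\ell/2}$ gives
\begin{equation}\label{eq:tail}
|\Tr(uT)-\Tr(uT')|\le t^{-m}\ell^{-\nu}\prod_j\|A_j\|_{\mathrm b}\,p_\nu(f_j).
\end{equation}
The same bound holds if one coefficient of $T$ and the corresponding
coefficient of $T'$ are both multiplied by some $\varphi_{\ell'}$, because
this does not increase $\delta$.

\begin{corollary}\label{c:btrace}
A word $T$ with admissible coefficients has a b-trace, and
\begin{equation}\label{eq:btrace}
|\bTr T|+|\tau(T)|\le t^{-m}\prod_j\|A_j\|_{\mathrm b}\,p(f_j).
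\end{equation}
If $\tau(T)=0$, then
$\bTr T=\sum_{\ell\ge0}\Tr(\varphi_\ell T)=\lim_{L\to\infty}\Tr(\chi_LT)$.
\end{corollary}

\begin{proof}
Let $u_\ell$ be the indicator function of $\{\ell<\rho<\ell+1,\ \rho\le L\}$.
Then
\[
\Tr(1_{\{\rho\le L\}}T)=\Tr(1_{\{\rho\le2\}}T)+(L-2)\tau(T)
+\sum_{\ell\ge2}\bigl(\Tr(u_\ell T)-\Tr(u_\ell T')\bigr).
\]
Lemma~\ref{l:trace} bounds the first term and $\tau(T)$. By \eqref{eq:tail}
with $\nu=2$, the sum obeys the same bound and converges as $L\to\infty$. For
an integer $L$, the function $\chi_L-1_{\{\rho\le L\}}$ vanishes outside
$U_L$. So the last claim also follows from \eqref{eq:tail}.
\end{proof}

These bounds are uniform in the word. Hence $\bTr$ and the limit in $L$
commute with integration over any family of words for which the right hand
sides stay bounded.

\section{The b-JLO Cochain}\label{s:JLO}

We first combine $\bCh$ and $\bslch$ into one cochain. Then we prove its
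cyclic symmetry, deduce Getzler's formul\ae, and compute the two limits.

\subsection{The combined cochain}
Adjoin an odd variable $\eps$ with $\eps^2=0$ which supercommutes with all
operators. Extend supertraces by $\Str(S+\eps T)=\Str S+\eps\Str T$. The
extension of $\Str_q$ still vanishes on commutators. Put
\[
Q=tD,\qquad F=Q^2+\eps D,\qquad
e^{-\sigma F}=(1-\sigma\eps D)e^{-\sigma t^2D^2},
\]
and
\[
\Theta(A_0,\dots,A_k)=\int_{\Delta_k}
A_0e^{-\sigma_0F}\cdots A_ke^{-\sigma_kF}\,d\sigma .
\]
In the definition of $\bslch^k$, merging the two heat operators adjacent to
$D$ produces $\sigma_jDe^{-\sigma_jt^2D^2}$ and an integral over $\Delta_k$.
Moving $\eps$ past $j$ odd factors produces $(-1)^j$. Therefore the cochain
$\Phi^k(a_0,\dots,a_k)=\bStr_q\Theta(a_0,[Q,a_1],\dots,[Q,a_k])$ is
\begin{equation}\label{eq:Phi}
\Phi^k=\bCh^k(tD)-\eps\,\bslch^k(tD,D).
\end{equation}

\begin{proposition}\label{p:short}
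The cochain $\Phi^k$ is well defined, continuous on $C^\infty(M)$ and smooth
in $t>0$. It may be differentiated under $\bStr_q$. As $t\to0$,
\[
\bCh^k(tD)=O(t^{k-m}),\qquad\bslch^k(tD,D)=O(t^{k-m-1}).
\]
In particular, for $k>m$ the cochain $\bTslch^k_t(D)$ exists and tends to $0$
with $t$. The same holds on $N$, and on $Z$ with $m-1$ in place of $m$.
\end{proposition}

\begin{proof}
The integrand is a sum of words with $t_j=\sqrt{\sigma_j}$ and with
$f_j(\lambda)$ equal to $e^{-t^2\lambda^2}$ or
$\sqrt{\sigma_j}\,\lambda e^{-t^2\lambda^2}$. Their scale is at least
$(k+1)^{-1/2}$, and $f_j\in\mathcal S(\R)$ depends smoothly on $t$, uniformly
in $\sigma$. So the first assertions follow from the multilinear bound
\eqref{eq:btrace}.

For $t\le1$ take instead $t_j=t\sqrt{\sigma_j}$, with $f_j(\lambda)$ equal to
$e^{-\lambda^2}$ or $t^{-1}\sqrt{\sigma_j}\,\lambda e^{-\lambda^2}$. The scale
is now comparable to $t$, and the commutators contribute $t^k$. On $N$ and $Z$
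use Lemma~\ref{l:trace} in place of \eqref{eq:btrace}.
\end{proof}

\subsection{Cyclic symmetry}
By a \emph{string} we mean a product
$S=A_0e^{-\sigma_0F}\cdots A_je^{-\sigma_jF}$ with all $\sigma_h>0$, in which
each $A_h$ has the form $a$ or $[Q,a]$ with $a\in C^\infty(M)$. Let $S_\pl$ be
the same product on $Z$, formed with $D_\pl$ and the functions $\iota^*a$.

By \eqref{eq:product}, the model of $e^{-\sigma F}$ is
$(1-\sigma\eps\Gamma\pl_x)e^{\sigma t^2\pl_x^2}\cdot e^{-\sigma F_\pl}$, where
$F_\pl=t^2D_\pl^2+\eps D_\pl$. The first factor is a semigroup in $\sigma$. It
commutes with all factors of $S_\pl$, because $\eps\Gamma$ does. Let $G_s$ be
the kernel of $e^{s\pl_x^2}$ on $\R$, and let $\sigma=\sum\sigma_h$. Then the
model $S'$ has the operator valued kernel
\begin{equation}\label{eq:kernel}
S'(x,y)=\Bigl(1+\eps\Gamma\,\frac{x-y}{2t^2}\Bigr)G_{\sigma t^2}(x-y)\,S_\pl .
\end{equation}

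\begin{lemma}\label{l:cyclic}
For strings $S$ and $T$ one has
\[
\Str_q(\varphi_\ell S')=0,\qquad
\bStr_qS=\sum_{\ell\ge0}\Str_q(\varphi_\ell S),\qquad
\bStr_q[S,T]=0 .
\]
\end{lemma}

\begin{proof}
Since $S_\pl$ supercommutes with $\Gamma$, we have
$S_\pl=-\frac12[\Gamma,\Gamma S_\pl]$. Hence $\Str_qS_\pl=0$ on $L^2(Z;W)$.
Setting $x=y$ in \eqref{eq:kernel} gives the first claim, and
Corollary~\ref{c:btrace} gives the second.

In $S'(x,y)T'(y,x)$ the two factors containing $\eps\Gamma$ cancel. What
remains is a scalar multiple of $(ST)_\pl$, whose supertrace $\Str_q$ is zero.
Thus $\Str_q(\varphi_\ell S'\varphi_{\ell'}T')=0$ for all $\ell,\ell'$.
Consider
\[
w_{\ell\ell'}=\Str_q(\varphi_\ell S\varphi_{\ell'}T)
=(-1)^{|S||T|}\Str_q(\varphi_{\ell'}T\varphi_\ell S).
\]
By \eqref{eq:tail} and Lemma~\ref{l:trace}, the first expression is
$O((1+\ell)^{-4})$ uniformly in $\ell'$, and the second is
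$O((1+\ell')^{-4})$ uniformly in $\ell$. So
$|w_{\ell\ell'}|\le C(1+\ell)^{-2}(1+\ell')^{-2}$, and the double series
converges absolutely. Summing first over $\ell'$ gives $\bStr_q(ST)$. Summing
first over $\ell$ gives $(-1)^{|S||T|}\,\bStr_q(TS)$.
\end{proof}

In particular $\Phi^k$ does not depend on the choice of origin for $x$, so
nothing was lost in assuming product form on all of $\{x\le0\}$.

\subsection{Getzler's formul\ae}

\begin{theorem}[Getzler]\label{t:getzler}
For all $k\ge0$ and $t>0$,
\begin{align*}
b\,\bCh^{k-1}(tD)+B\,\bCh^{k+1}(tD)&=\Ch^k(tD_\pl)\circ\iota^*,\\
\pl_t\bCh^k(tD)+b\,\bslch^{k-1}(tD,D)+B\,\bslch^{k+1}(tD,D)
&=-\slch^k(tD_\pl,D_\pl)\circ\iota^* .
\end{align*}
On $Z$ the same formul\ae\ hold with zero on the right.
\end{theorem}

\begin{proof}
All operators below preserve $\bigcap_h\operatorname{dom}D^h$, and we compute
on this space. The odd derivation $\nabla=[Q,\cdot\,]+\eps\pl_t$ satisfies
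\[
\nabla a=[Q,a],\qquad\nabla\nabla a=[F,a],\qquad\nabla e^{-\sigma F}=0 .
\]
For $K=\Theta(a_0,\nabla a_1,\dots,\nabla a_k)$ the Leibniz rule gives
\[
\nabla K=\Theta(\nabla a_0,\dots,\nabla a_k)
+\sum_{j=1}^k(-1)^{j-1}\Theta(a_0,\nabla a_1,\dots,[F,a_j],\dots,\nabla a_k).
\]
We insert
$\int_0^\sigma e^{-sF}[F,a]e^{-(\sigma-s)F}ds=ae^{-\sigma F}-e^{-\sigma F}a$
and collect neighbouring terms:
\begin{equation}\label{eq:operator}
\begin{split}
[Q,K]+\eps\pl_tK={}&\Theta(\nabla a_0,\dots,\nabla a_k)
+\Theta(a_0a_1,\nabla a_2,\dots,\nabla a_k)\\
&+\sum_{j=1}^{k-1}(-1)^j
\Theta(a_0,\nabla a_1,\dots,\nabla(a_ja_{j+1}),\dots,\nabla a_k)\\
&+(-1)^k\Theta(a_0,\nabla a_1,\dots,\nabla a_{k-1})\,a_k .
\end{split}
\end{equation}
For $k=0$ only the first term on the right occurs. We apply
$\Str_q(\chi_L\,\cdot\,)$ to \eqref{eq:operator} and let $L\to\infty$.

On the right we obtain b-supertraces, by Lemma~\ref{l:cyclic}. In the last
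term $a_k$ may be moved to the front, as it commutes with $\chi_L$. So the
terms after the first add up to $b\Phi^{k-1}(a_0,\dots,a_k)$. Since
$\sum\sigma_j=1$, the first term equals
\[
\sum_{j=1}^{k+1}
\Theta(\nabla a_0,\dots,\nabla a_{j-1},1,\nabla a_j,\dots,\nabla a_k).
\]
Lemma~\ref{l:cyclic} allows us to rotate the entry $1$ to the front, with the
sign $(-1)^{j(k+1-j)}=(-1)^{jk}$. This gives $B\Phi^{k+1}(a_0,\dots,a_k)$.

On the left, $\pl_tK$ contributes $\pl_t\Phi^k(a_0,\dots,a_k)$. Indeed
Corollary~\ref{c:btrace} applies, because
$\Str_q(\varphi_\ell\,\pl_tK')=\pl_t\Str_q(\varphi_\ell K')=0$.

It remains to treat $[Q,K]$. Both $\chi_LK$ and $[Q,\chi_LK]$ are of trace
class, by Lemma~\ref{l:trace} and \eqref{eq:operator}. Hence
$\Str_q[Q,\chi_LK]=0$, as one sees by compressing with
$1_{[-\Lambda,\Lambda]}(Q)$ and letting $\Lambda\to\infty$. It follows that
\[
\Str_q(\chi_L[Q,K])=-\Str_q([Q,\chi_L]K)
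=t\Str_q\bigl((\pl_x\chi_L)E_{q+1}K\bigr).
\]
The functions $\pl_x\chi_L$ are uniformly bounded, are supported in $U_L$, and
have integral $1$ in $x$. By \eqref{eq:tail} we may replace $K$ by its model
in the limit. By \eqref{eq:kernel} the limit is then
\[
t\,G_{t^2}(0)\Str_q(E_{q+1}K_\pl)=(4\pi)^{-1/2}\Str_q(E_{q+1}K_\pl).
\]
We evaluate this by \eqref{eq:Phi} for $Z$, noting that $E_{q+1}$ anticommutes
with $\eps$. Altogether,
\[
b\Phi^{k-1}+B\Phi^{k+1}=\eps\,\pl_t\Phi^k
+\bigl(\Ch^k(tD_\pl)+\eps\slch^k(tD_\pl,D_\pl)\bigr)\circ\iota^* .
\]
The coefficients of $1$ and $\eps$ are the two formul\ae. On $Z$ we apply
$\Str_{q+1}$ directly to \eqref{eq:operator}, and $[Q,K]$ contributes nothing.
\end{proof}

\subsection{The small time limit}

\begin{proposition}\label{p:zero}
If $D$ comes from a Clifford connection, then for $a_j\in C^\infty(M)$
\[
\lim_{t\to0}\bCh^k(tD)(a_0,\dots,a_k)
=\frac1{k!}\int_X\omega_D\wedge a_0\,da_1\wedge\dots\wedge da_k .
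\]
\end{proposition}

On the end $\omega_D$ is pulled back from $Z$, so each term of top degree in
the integrand contains a factor $\pl_xa_j=O(e^x)$. The integral thus converges
absolutely and equals the b-integral $\int_{\bb M}$ of \cite{LMP}.

\begin{proof}
Let $0<t\le1$. By Lemma~\ref{l:cyclic},
\[
\bCh^k(tD)(a_0,\dots,a_k)=\sum_{\ell\ge0}y_\ell(t),\qquad
y_\ell(t)=\bCh^k(tD)(\varphi_\ell a_0,a_1,\dots,a_k).
\]
For fixed $\ell$ we transplant a neighbourhood of $U_\ell$ to $N$.
Proposition~\ref{p:local}, with $r=1$ and $\delta=0$, and (B) show that
\[
\lim_{t\to0}y_\ell(t)=\frac1{k!}\int_X
\varphi_\ell\,\omega_D\wedge a_0\,da_1\wedge\dots\wedge da_k .
\]
By dominated convergence it suffices to prove that
$|y_\ell(t)|\le C\ell^{-2}$ for $\ell\ge3$, uniformly in $t$.

Suppose first that $\ell\ge1/t$. The model of $y_\ell(t)$ vanishes by
Lemma~\ref{l:cyclic}. So \eqref{eq:tail} gives
$|y_\ell(t)|\le Ct^{-m}\ell^{-m-2}\le C\ell^{-2}$.

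Now let $3\le\ell\le1/t$. Choose $\psi\in C_c^\infty(-6,0)$ equal to $1$ on
$[-5,-1]$, and define functions on $N$ by
\[
a_j^\ell(x,z)=\psi(x)\,a_j(x+3-\ell,z),\qquad
a_j^\infty(x,z)=\psi(x)\,(\iota^*a_j)(z).
\]
Since $a_j$ is smooth on $M$, we have $a_j^\ell-a_j^\infty=O(e^{-\ell})$ in
every seminorm of $C^\infty(N)$. For $3\le\ell\le\infty$ put
\[
\tilde y_\ell(t)=\Ch^k(tD_N)(\varphi_3a_0^\ell,a_1^\ell,\dots,a_k^\ell).
\]
Apply Proposition~\ref{p:local} with $r=1$, $\delta=0$ and $\nu=m+2$.
Comparing $N$ with $X$ gives $|y_\ell(t)-\tilde y_\ell(t)|\le Ct^2$, uniformly
in $\ell$. Comparing $N$ with $X'$, where the corresponding supertrace
vanishes, gives $|\tilde y_\infty(t)|\le Ct^2$.

By (B) and Proposition~\ref{p:short}, the continuous multilinear forms
$\Ch^k(tD_N)$, $0<t\le1$, are pointwise bounded on the Fr\'echet space
$C^\infty(N)$. By the Banach--Steinhaus theorem they are equicontinuous. Hence
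$|\tilde y_\ell(t)-\tilde y_\infty(t)|\le Ce^{-\ell}$, uniformly in $t$. We
conclude that $|y_\ell(t)|\le C(t^2+e^{-\ell})\le C'\ell^{-2}$.
\end{proof}

\begin{remark}
Clifford connections are the setting of \cite[Thm.~4.1]{BGV}, from which
\cite{LMP} take the forms $\omega_D$. We have used this hypothesis only to
invoke (B) on $N$. The proof therefore applies to any superconnection for
which (B) holds on the double.
\end{remark}

\subsection{The large time limit}\label{ss:infty}
Assume in this subsection that $D_\pl$ is invertible. Then
$D'^2\ge D_\pl^2\ge\gamma^2$ for some $\gamma>0$. If
$0\le\theta\in C_c^\infty(-\gamma,\gamma)$, the positive operator $\theta(D)$
has model $0$, so it is of trace class by Corollary~\ref{c:btrace}. Thus the
spectrum of $D$ in $(-\gamma,\gamma)$ is discrete, and the orthogonal
projection $H$ onto $\ker D$ has finite rank. Fix $\theta$ equal to $1$ near
$0$ and such that $\theta(D)=H$. Put $\omega_H(a,a')=Ha(1-H)a'H$ and
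\[
\kappa^{2h}(D)(a_0,\dots,a_{2h})=\frac{(-1)^h}{h!}
\Str_q\bigl(Ha_0H\,\omega_H(a_1,a_2)\cdots\omega_H(a_{2h-1},a_{2h})\bigr).
\]
For odd $k$ put $\kappa^k(D)=0$.

\begin{proposition}\label{p:infty}
As $t\to\infty$ one has $\bCh^k(tD)\to\kappa^k(D)$ and
$\bslch^k(tD,D)=O(t^{-2})$. The cochains $\Ch^k(tD_\pl)$ and
$\slch^k(tD_\pl,D_\pl)$ decay exponentially.
\end{proposition}

\begin{proof}
Let $t^2\ge k+1$ and $s_j=\sigma_jt^2$. Write
\[
e^{-\sigma_jF}=H+R(s_j),\qquad R(s)=(1-\eps t^{-2}sD)\,e^{-sD^2}(1-H),
\]
and expand $\Phi^k$ accordingly. The terms are indexed by the set
$I\subset\{0,\dots,k\}$ of positions which carry a factor $R$.

Suppose first that $I$ contains all positions. There is $\mu>0$ such that
every Schwartz seminorm of $e^{-s\lambda^2}(1-\theta(\lambda))$ and of
$s\lambda e^{-s\lambda^2}(1-\theta(\lambda))$ is $O(e^{-\mu s})$ for $s\ge1$.
If $s_j\ge1$ we use these functions as $f_j$, with $t_j=1$. If $s_j<1$ we
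write $R(s_j)=e^{-\sigma_jF}-\theta(D)$. This is a combination of operators
$f(t_jD)$ with $t_j\in\{\sqrt{s_j},1\}$ and $f$ in a bounded subset of
$\mathcal S(\R)$. At least one $s_j$ is $\ge1$, so all resulting words have
scale $1$. By \eqref{eq:btrace} the term is $O(t^ke^{-\mu t^2})$. On $Z$ there
is no other term, and Lemma~\ref{l:trace} gives the same bound.

All other terms contain a factor $H$. They have rank at most $\dim\ker D$ and
can be estimated in operator norm. Decreasing $\mu$ if necessary, we have
\[
\|e^{-sD^2}(1-H)\|+\|sDe^{-sD^2}\|\le Ce^{-\mu s},\qquad s>0 .
\]
Moreover
$\int_{\Delta_k}\prod_{j\in I}e^{-\mu\sigma_jt^2}d\sigma\le(\mu t^2)^{-|I|}$,
because $I$ is a proper subset. So the term contributes $O(t^{k-2|I|})$ to
$\bCh^k$ and $O(t^{k-2|I|-2})$ to $\bslch^k$.

Since $H[D,a]H=0$, the term vanishes unless $I$ meets each of the $k$ pairs
$\{j-1,j\}$. This forces $2|I|\ge k$, and proves the claim on $\bslch^k$.
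Equality holds only if $k=2h$ and $I=\{1,3,\dots,2h-1\}$. In that case we
integrate in the variables $s_j$, $j\in I$, which absorbs the factor $t^k$.
The remaining $h+1$ variables range over a simplex of volume
$(1-t^{-2}\sum_{j\in I}s_j)_+^h/h!$, which tends to $1/h!$. By dominated
convergence each factor $R$ is replaced in the limit by
$\int_0^\infty e^{-sD^2}(1-H)\,ds=D^{-2}(1-H)$. Finally,
\[
H[D,a]\,D^{-2}(1-H)\,[D,a']H=-HaD\,D^{-2}(1-H)\,Da'H=-\omega_H(a,a'),
\]
so the limit is $\kappa^{2h}(D)$.
\end{proof}

\section{The Main Theorems}\label{s:main}

We now carry out the retraction of \cite{CM93} directly in the relative
complex, and insert the limits found above. Throughout, $n\ge m$ and
$n\equiv m\pmod2$.

\subsection{The retracted relative cocycle}
Consider the relative $k$-cochains
\[
\mathbf C^k_t=\bigl(\bCh^k(tD),\Ch^{k+1}(tD_\pl)\bigr),\qquad
\mathbf S^k_t=\bigl(\bslch^k(tD,D),-\slch^{k+1}(tD_\pl,D_\pl)\bigr),
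\]
and $\mathbf T^k_t=\int_0^t\mathbf S^k_s\,ds$ for $k>m$. The first pair in
\eqref{eq:pairs} is
\[
\mathbf c^n_t=\sum_{j\ge0}\mathbf C^{n-2j}_t+\tilde B\mathbf T^{n+1}_t .
\]
Theorem~\ref{t:getzler} says that
\begin{equation}\label{eq:cone}
\tilde b\mathbf C^{k-1}_t+\tilde B\mathbf C^{k+1}_t=0,\qquad
\pl_t\mathbf C^k_t=-\tilde b\mathbf S^{k-1}_t-\tilde B\mathbf S^{k+1}_t .
\end{equation}
By Proposition~\ref{p:short} we may integrate the second equation from $0$
when $k=n+2$. This gives
\begin{equation}\label{eq:integrated}
\mathbf C^{n+2}_t=-\tilde b\mathbf T^{n+1}_t-\tilde B\mathbf T^{n+3}_t .
\end{equation}
From \eqref{eq:cone} and \eqref{eq:integrated} we read off
\begin{align}
(\tilde b+\tilde B)\mathbf c^n_t
&=\tilde b\mathbf C^n_t+\tilde b\tilde B\mathbf T^{n+1}_t
=-\tilde B\bigl(\mathbf C^{n+2}_t+\tilde b\mathbf T^{n+1}_t\bigr)=0,
\label{eq:r1}\\
\pl_t\mathbf c^n_t&=-(\tilde b+\tilde B)\sum_{j\ge0}\mathbf S^{n-2j-1}_t,
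\label{eq:r2}\\
\mathbf c^{n+2}_t-\mathbf c^n_t&=-(\tilde b+\tilde B)\mathbf T^{n+1}_t .
\label{eq:r3}
\end{align}
Since $\dim Z=m-1$, the computation leading to \eqref{eq:r3} also gives
$\ch^{n+1}_t(D_\pl)-\ch^{n-1}_t(D_\pl)=-(b+B)\Tslch^n_t(D_\pl)$. Therefore
\begin{equation}\label{eq:r4}
\mathbf c^n_t-\widetilde{\mathbf c}^{\,n}_t
=(\tilde b+\tilde B)\bigl(0,\Tslch^n_t(D_\pl)\bigr).
\end{equation}

\begin{theorem}[Lesch--Moscovici--Pflaum {\cite[\S4.2]{LMP}}]\label{t:main}
Let $D$ be as in Section~\ref{ss:setup}. The operator $D_\pl$ need not be
invertible.
\begin{enumerate}
\item For every $t>0$, the pairs $\mathbf c^n_t$ and
$\widetilde{\mathbf c}^{\,n}_t$ are cocycles in the relative total complex.
\item They have the same class in $HC^n(C^\infty(M),C^\infty(\pl M))$, and
this class does not depend on $t$.
\item Their class in $HP^\bullet(C^\infty(M),C^\infty(\pl M))$ does not depend
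on $n$.
\item This class is the Connes--Chern character of $[D]\in K_m(M,\pl M)$.
\item For a Clifford connection, with local index forms $\omega_D$ and
$\omega_{D_\pl}$, one has pointwise
\[
\lim_{t\to0}\mathbf c^n_t=\lim_{t\to0}\widetilde{\mathbf c}^{\,n}_t
=\Bigl(\int_{\bb M}\omega_D\wedge\bullet\,,\
\int_{\pl M}\omega_{D_\pl}\wedge\bullet\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (1)--(3) follow from \eqref{eq:r1}--\eqref{eq:r4}. By
Proposition~\ref{p:short}, all transgressed terms in \eqref{eq:def} tend to
$0$ with $t$. So (5) follows from Proposition~\ref{p:zero} and from (B)
applied to $Z$.

For (4) we may take $n$ large, by (3). According to
Section~\ref{ss:relative}, we must show that $\mathbf c^n_t$ pairs with each
$\zeta\in K^m(M,\pl M)=K_m(C_0(X))$ to the index $\langle[D],\zeta\rangle$.
Let $U=U_0$. The quotient $C_0(X)/C_0(U)=C_0((-\infty,-1]\times Z)$ is
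contractible, so $\zeta$ comes from $C_0(U)$. It is therefore given by a
smooth projection or unitary which is constant outside a compact subset of
$U$, minus that constant. The same data define a class $\zeta_N\in K^m(N)$.

Let $z$ be the normalized Chern cycle of these data. The relative Chern cycle
of $\zeta$ is $(z,0)$. Each component of $z$ is a finite sum of tensors
$a_0\otimes\dots\otimes a_k$ with $a_j\in C_c^\infty(U)+\C$ and
$a_k\in C_c^\infty(U)$. For such a tensor the last coefficient of the word in
$\bCh^k$ is supported in $U$. So the word is of trace class, its b-supertrace
is its supertrace, and that coefficient can be rotated to the front.
Proposition~\ref{p:local}, with $u=1_U$, $r=1$ and $\delta=0$, now shows that
$\bCh^k(tD)-\Ch^k(tD_N)$ tends to $0$ on this tensor as $t\to0$. The
transgressed terms tend to $0$ on both manifolds. Hence
\[
\lim_{t\to0}\bigl(\langle\bch^n_t(D),z\rangle
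-\langle\ch^n_t(D_N),z\rangle\bigr)=0 .
\]
The first pairing is independent of $t$, by (2). The second equals
$\langle[D_N],\zeta_N\rangle$ by (C), and this is $\langle[D],\zeta\rangle$
by (D).
\end{proof}

\subsection{The limit at infinity and eta cochains}
Suppose that $D_\pl$ is invertible. By Propositions~\ref{p:short}
and~\ref{p:infty}, the eta cochains
\[
\bTslch^k_\infty(D)=\int_0^\infty\bslch^k(sD,D)\,ds,\qquad
\Tslch^k_\infty(D_\pl)=\int_0^\infty\slch^k(sD_\pl,D_\pl)\,ds
\]
converge absolutely, for $k>m$ and $k\ge m$ respectively. Inserting
Proposition~\ref{p:infty} into \eqref{eq:def} proves the remaining statement.

\begin{theorem}[Lesch--Moscovici--Pflaum {\cite[\S4.2]{LMP}}]\label{t:large}
If $D_\pl$ is invertible, then $\mathbf c^n_t$ and
$\widetilde{\mathbf c}^{\,n}_t$ converge as $t\to\infty$. The components of
the limits are
\begin{align*}
\bch^n_\infty(D)&=\sum_{j\ge0}\kappa^{n-2j}(D)+B\,\bTslch^{n+1}_\infty(D),\\
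\btch^n_\infty(D)&=\bch^n_\infty(D)+\Tslch^n_\infty(D_\pl)\circ\iota^*,\\
\ch^k_\infty(D_\pl)&=B\Tslch^{k+1}_\infty(D_\pl),\qquad k=n\pm1 .
\end{align*}
For odd $n$ the terms $\kappa^\bullet(D)$ vanish.
\end{theorem}

\subsection{Relation with the other results of Lesch, Moscovici and Pflaum}
Pairing the cocycles above with relative Chern cycles gives the local formula
and the eta cochain formula for the index pairing in \cite[\S4.3]{LMP}. We
have not reproved the comparison with Atiyah--Patodi--Singer indices and
spectral flow in that section, which is a separate argument. Nor have we
reproved the full b-heat expansions of \cite[\S4.1]{LMP}.
Proposition~\ref{p:zero} shows that the two theorems do not require them.

\end{document}
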